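# Exact threshold for $d$-wave superconductivity near a charge-density-wave instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the symmetry of the superconducting state produced by nearly critical charge-density-wave (CDW) fluctuations and an on-site repulsion $U$. We use Eliashberg theory with its full angular and frequency dependence. The bare coupling is small, but the pairing strength at the hot spots is unrestricted. For one family of hot spots we prove that the global minimum of the free energy is pure $s$ wave below a critical repulsion $U^*$. Above $U^*$ it is pure $d$ wave or chiral $p$ wave, according to an explicit geometric criterion. We obtain $U^*$ in closed form and show that it is independent of the dynamics of the fluctuations and of the density of states. Mixed states such as $d+is$ are excluded down to arbitrarily low temperature. Sufficient conditions for $d$-wave order with several families cover the Bi2212 band and a period-four CDW.

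## I. INTRODUCTION

Incommensurate charge correlations are seen in the main cuprate families, and they persist as dynamical fluctuations over much of the phase diagram [1]. The superconducting gap of the same materials has $d_{x^2-y^2}$ symmetry. Charge fluctuations mediate an attraction, which by itself prefers $s$ wave, so one must explain when they can produce such a gap.

Perali, Castellani, Di Castro and Grilli [2] solved the static BCS equation numerically for the interaction derived in Ref. [3]. They found that the $d$-wave solution beats the $s$-wave one once the local repulsion exceeds a value $U^*$, which they tabulated. Wang and Chubukov [4] included the self-energy and Landau damping at the CDW critical point and computed $T_c$, but in their hot-spot model the two symmetries are exactly degenerate.

For the related nematic problem, Lederer *et al.* [5] showed by perturbation theory in the linearized equation that large momentum transfers lift such a degeneracy. Klein and Chubukov [6] estimated the splitting at the critical point. This mechanism is the physical idea behind our work. Triplet pairing near a CDW has also been found numerically [7].

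Rigorous results below $T_c$ concern simpler interactions. Uniqueness of the Eliashberg minimizer was recently proved for an isotropic attraction without repulsion (see Ref. [8] and the concurrent work cited there). For radial BCS potentials, minimizers of definite angular momentum have been identified in an interval below $T_c$ [9].

In this paper we solve the selection problem near a CDW instability, for the nonlinear dynamical equations and with no symmetry ansatz. To our knowledge, neither the formula for $U^*$ nor the global stability of the $d$-wave state was known. Section II states the results and Sec. III proves them. Section IV bounds $T_c$ from below and extends the results to all temperatures.

## II. PROXIMITY TO CDW

Let $\xi(k)$ be a real-analytic band with the symmetry $G=C_{4v}$ of the square lattice. We assume that its Fermi line $\Sigma$ is connected on the Brillouin torus and that $\nabla\xi\ne0$ on it. Let $N_0$ be the density of states per spin and $d\nu\propto d\ell/|\nabla\xi|$ the normalized measure on $\Sigma$. The interaction is $U-VD$, where

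$$
D(q,\Omega)=\frac14\sum_{\alpha=1}^4\frac1{\kappa^2+w(q-Q_\alpha)+\Pi(\Omega)},\qquad w(q)=4-2\cos q_x-2\cos q_y. \tag{1}
$$

Here $\kappa>0$ is the inverse correlation length, and $\Pi=\gamma|\Omega|+\beta\Omega^2$ with any $\gamma,\beta\ge0$. The vectors $Q_\alpha$ are $(\pm Q,0),(0,\pm Q)$ (axial CDW) or $(\pm Q,\pm Q)$ (diagonal CDW), with $0<Q\le\pi$. We put $g=N_0V$ and $u=U/V\ge0$. The function $W(q)\in(0,\infty]$ is $D$ at $\kappa=\Pi=0$.

We consider uniform, even-frequency pairing of opposite spins. Write $x=(k,\omega)$, where $k\in\Sigma$ and $\omega\le\omega_c$ is a positive Matsubara frequency, and set $\int dx=2\pi T\sum_\omega\int d\nu$. A state is any complex function $\phi=\Delta/\sqrt{\omega^2+|\Delta|^2}$, and $z=\sqrt{1-|\phi|^2}$. The free energy, in the momentum-resolved version of the form used in Ref. [10], is $N_0$ times

$$
\mathcal F[\phi]=-2\int\omega z\,dx-g\langle z,D^-z\rangle-g\langle\phi,(D^+-u)\phi\rangle. \tag{2}
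$$

For $y=(p,\omega')$ the kernels are
$$D^\pm(x,y)=\tfrac12[D(k-p,\omega-\omega')\pm D(k-p,\omega+\omega')]\ge0,$$
and $u$ stands for a constant kernel. The stationarity conditions of Eq. (2) are the Eliashberg equations. For $\Pi=0$ they reduce to the BCS equation of Ref. [2], projected on the Fermi line.

Our small parameter is

$$
\epsilon=g\int\frac{dx}{\omega}\simeq g\ln(\omega_c/T). \tag{3}
$$

The coupling at the hot spots, of order $g/\kappa$, may be arbitrarily large. Constants $C,c>0$ depend only on $\xi$ and $Q$, and on $u$ when $u$ is held fixed. They never depend on $g,\kappa,\gamma,\beta,T$ or $\omega_c$.

We say that a channel is **selected** if either the normal state is the only global minimizer of $\mathcal F$, or the global minimizers are exactly the following.

- For $s$ or $d$: the states $e^{i\vartheta}\phi$, with a single real $\phi$ of that symmetry.
- For $p$: the states $e^{i\vartheta}(\phi_x\pm i\phi_y)$, with a single real odd-parity doublet $(\phi_x,\phi_y)$.

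### A. One family of hot spots

A *hot chord* joins two points of $\Sigma$ that differ by some $Q_\alpha$. The ends of these chords form the hot set $H$, assumed nonempty. An orbit $Gh\subset H$ of eight points is a *regular family* if:

- the only point joined to $h$ by a hot chord is its image $Mh$ under a mirror $M$, or the only such points are $Mh$ and $-Mh$;
- the Fermi velocities at the two ends of each chord are not collinear.

Let $G_0=\{\pm1,\pm M\}$. By $d$ we mean the character equal to $1$ on $G_0$ and $-1$ elsewhere. It is $d_{x^2-y^2}$ for an axial CDW and $d_{xy}$ for a diagonal one. Define the near and far couplings

$$
N=\tfrac12[W(2h)+W(h+Mh)],\qquad F=\tfrac14\sum_{\rho\notin G_0}W(h-\rho h). \tag{4}
$$

For an axial CDW and $h=(a,b)$,
$$F=\tfrac14[W(b-a,b-a)+2W(b-a,b+a)+W(b+a,b+a)].$$

**Theorem 1.** *Let $H$ be one regular family with $N\ne F$, and put*

$$
u^*=U^*/V=\min\Big\{F,\ \frac{N+F}2\Big\}. \tag{5}
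$$

*There are constants $\epsilon_0$ and $C$ such that, for $\epsilon\le\epsilon_0$:*

1. *if $u<u^*-C\sqrt\epsilon$, the $s$ wave is selected;*
2. *if $u>u^*+C\sqrt\epsilon$ and $N>F$, the $d$ wave is selected;*
3. *if $u>u^*+C\sqrt\epsilon$ and $N<F$, the chiral $p$ wave is selected.*

The theorem is uniform as $\kappa\to0$. We note three consequences.

(i) Ref. [2] singles out open Fermi lines with $Q$ smaller than the distance $q_F^*$ between the two branches at the antinode. For a $t$–$t'$ band there is then one family, $h=(\pi-Q/2,b)$. If $b\le\pi/4$, then $N>F$ and $U^*<V/4$ (see the Appendix). As $Q\to0$ one has $F\to1/(4+4\cos b)$ and $N\to1/(4\sin^2b)$, so the triplet replaces the $d$ wave when $b>\pi/2$.

(ii) In the geometry of Ref. [4], $h=(\pi-Q/2,Q/2)$ has two partners and $N=\infty$. The degeneracy found there is therefore resolved in favor of $d_{x^2-y^2}$ for $u>F$. For $Q=\pi/2$,
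$$U^*=\tfrac14\big(\tfrac13+2\cdot\tfrac7{32}+\tfrac16\big)V=\tfrac{15}{64}V.$$

(iii) A diagonal CDW with one regular family never gives $d_{x^2-y^2}$ order when $\epsilon$ is small and $u$ is away from $u^*$. This contrast with the axial case was not visible at the parameters of Ref. [2].

### B. Several families

Let $O=\Sigma\cap\{0\le k_y\le k_x\le\pi\}$. For two axial families with representatives $h_1,h_2\in O$, let $N_i$ be given by Eq. (4) and put

$$
F_{ij}=\tfrac14\sum_{\rho\notin G_0}W(h_i-\rho h_j),\qquad N_{12}=\tfrac14\sum_{\rho\in G_0}W(h_1-\rho h_2).
$$

**Theorem 2.** *The following hold for fixed $u$ and sufficiently small $\epsilon$.*

*(a) Let $H$ consist of two regular families, where $h_1$ has one partner under one axial mirror and $h_2$ has one partner under the other. Suppose $N_i>F_{ii}$ and $N_{12}>2\max F_{ij}$. Then $s$ is selected if $u<\min F_{ij}$, and $d_{x^2-y^2}$ is selected if $u>\max F_{ij}$.*

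*(b) Let $H$ be any hot set that avoids the zone diagonals, and let $\sigma(k)=\mathrm{sgn}(\cos k_x-\cos k_y)$. Suppose that for some $u_0$*
$$\sigma(k)\sigma(p)\,[W(k-p)-u_0]>0\quad\text{for all }k,p\in H.$$
*Then $d_{x^2-y^2}$ is selected if $u\ge u_0$.*

The Appendix verifies (a) for a $t$–$t'$ band with $Q=\pi/2$. It verifies (b), with $u_0=0.23$, for the Bi2212 band and the wave vector $Q=0.9$ used in Ref. [2].

## III. STABILITY OF THE PURE PHASES

We first take $u$ in a bounded range and remove this restriction at the end. It is useful to let $\phi$ take values in any real Euclidean space, since Eq. (2) keeps its meaning. We write $\|\psi\|=\int|\psi|\,dx$.

### A. A criterion for global minimality

The next lemma is the Eliashberg analogue of a positivity criterion used in BCS theory [9].

**Lemma 1.** *Among the functions that transform under a given orthogonal representation of $G$, the functional $\mathcal F$ has a minimizer $\phi$. It satisfies*

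$$
\Lambda z=\omega+gD^-z,\qquad \Lambda\phi=g(D^+-u)\phi, \tag{6}
$$

*with a continuous, $G$-invariant $\Lambda\ge\omega$. Put $A=\Lambda-gD^-$ and $\mathcal H=\Lambda-g(D^+-u)$. Then $A\ge\omega$, and for every state $\phi'$ of any symmetry*

$$
\mathcal F[\phi']-\mathcal F[\phi]=\langle z'-z,A(z'-z)\rangle+\langle\phi',\mathcal H\phi'\rangle. \tag{7}
$$

*Proof.* Let $(z,\phi)$ range over the convex set $z\ge0$, $z^2+|\phi|^2\le1$, with $z$ invariant. This set is weakly compact in $L^2$. The kernels are continuous, so $\mathcal F$ is weakly continuous and has a minimum.

At the minimum, $(z,\phi)$ maximizes pointwise the scalar product with the field $\big(\omega+gD^-z,\ g(D^+-u)\phi\big)$. The first component of this field is at least $\omega$. Hence $(z,\phi)$ is the unit vector along the field, which is Eq. (6) with $\Lambda$ equal to its length.

To obtain Eq. (7), add $\int\Lambda(z'^2+|\phi'|^2)=\int\Lambda$ to $\mathcal F[\phi']$ and complete the square using $Az=\omega$. Finally, $A\ge\omega$ follows from

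$$
\langle f,Af\rangle=\int\frac\omega z f^2+\frac g2\iint D^-(x,y)z(x)z(y)\Big[\frac{f(x)}{z(x)}-\frac{f(y)}{z(y)}\Big]^2.\qquad\square
$$

It thus suffices to find a solution with $\mathcal H\ge0$ and to identify the null space of $\mathcal H$.

### B. Concentration at the hot spots

Call $\psi\neq0$ a *pairing mode* if $\lambda\Lambda\psi=g(D^+-u)\psi$ with $\lambda\ge1$. By compactness of the kernel, $\mathcal H$ is positive definite on any symmetry sector that contains no pairing mode. For small $r,\eta>0$ let

$$
B=\{(k,\omega):\ \mathrm{dist}(k,H)\le r,\ \Pi(\omega)\le\eta\}.
$$

**Lemma 2.** *Every pairing mode satisfies*
$$\int_{B^c}|\psi|\le C\epsilon\,(c_r+\eta^{-1/2})\|\psi\|,$$
*where $c_r$ is finite, and $c_r=1/r$ for regular families. If a pairing mode exists and $\epsilon$ is small, then $\kappa\le C\epsilon$.*

*Proof.* A pairing mode obeys

$$
\Lambda|\psi|\le g(D^++u)|\psi|. \tag{8}
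$$

A disc of radius $s$ has $\nu$-measure at most $Cs$. Therefore

$$
\int d\nu(k)\,D(k-p,\Omega)\le C[\kappa^2+\Pi(\Omega)]^{-1/2}. \tag{9}
$$

Divide Eq. (8) by $\Lambda\ge\omega$ and integrate. This gives $1\le\epsilon(C/\kappa+u)$, hence $\kappa\le C\epsilon$.

Next integrate only over the cold momenta, $\mathrm{dist}(k,H)>r$. There $W(k-p)$ is bounded uniformly in $p\in\Sigma$, so the cold weight is at most $C\epsilon c_r\|\psi\|$. For regular families, non-collinearity gives $W(k-p)\le C/\mathrm{dist}(k,H)^2$, so $c_r=1/r$.

At high frequencies we must remove the term with zero frequency transfer, which diverges as $\kappa\to0$. Multiply Eq. (8) by $z\le1$, insert the first of Eqs. (6), and integrate over $k$ at fixed $\omega_n$. The equal-frequency block of $D^-$ is symmetric in $k$ and $p$, so its contributions to the two sides cancel. The equal-frequency block of $D^+-D^-$ is $D(k-p,2\omega_n)$.

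Put $\Omega_{nm}=\max(|\omega_n-\omega_m|,2\pi T)$. Dropping the remaining positive terms on the left and using Eq. (9), we get

$$
\int d\nu\,|\psi_n|\le\frac{Cg}{\omega_n}\,2\pi T\sum_m\Big\{[\kappa^2+\Pi(\Omega_{nm})]^{-1/2}+1\Big\}\int d\nu\,|\psi_m|. \tag{10}
$$

If $\Pi(\omega_n)>\eta$, then $\Pi(\Omega)\ge\eta\min(1,\Omega/\omega_n)^2$, and so
$$\omega_n^{-1}\Pi(\Omega)^{-1/2}\le\eta^{-1/2}(\omega_n^{-1}+\Omega^{-1}).$$
Also $2\pi Tg\sum_n\Omega_{nm}^{-1}\le3\epsilon$. Summing Eq. (10) over these $n$ bounds their weight by $C\epsilon\eta^{-1/2}\|\psi\|$. $\square$

### C. Comparison of the channels

A function in the real irreducible representation $\Gamma'$ is determined by its restriction to $O$, through $\psi(\rho k)=\Gamma'(\rho)\psi(k)$. On $O$ the operator $D^+-u$ has the kernel

$$
K_{\Gamma'}(x,y)=\sum_{\rho\in G}[D^+(x,\rho y)-u]\,\Gamma'(\rho).
$$

In this subsection, integrals and norms are taken over $O$.

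Let $\Gamma$ be the channel predicted by Theorem 1 or 2. Let $e$ be a unit vector of $\Gamma$, chosen along the mirror line of $M$ when $\Gamma=p$. For Theorem 2(a) we may assume $u<N_{12}$, and for Theorem 2(b) we take $u=u_0$; larger $u$ is treated in Sec. III D.

We compare a function $\psi$ of type $\Gamma'$ with the function $|\psi|e$ of type $\Gamma$, which has the same modulus. The gain is

$$
\mathcal G=\big\langle|\psi|e,K_\Gamma|\psi|e\big\rangle-\langle\psi,K_{\Gamma'}\psi\rangle.
$$

**Lemma 3.** *Let $\|\psi\|=1$, $\int_{B^c}|\psi|\le\delta$ and $\theta=r+\eta+\kappa^2+\delta$. If $\theta$ is small enough and $\mathcal G\le0$, then $\Gamma'=\Gamma$ and $|e\cdot\int_B\psi|\ge1-C\theta$. For Theorem 1 it suffices that $C\theta<\min(1,|u-u^*|)$.*

*Proof for regular families.* Let $B_i$ be the part of $B$ around $h_i$, and put $m_i=\int_{B_i}|\psi|$ and $\Phi_i=\int_{B_i}\psi$. Let $\mathcal M_i$ be the set of mirrors that map $h_i$ to a partner.

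The function $W(k-\rho p)$ is singular only at $k=p=h_i$ with $\rho\in\mathcal M_i$. For such $\rho$ we have $\Gamma(\rho)e=e$. The corresponding integrand of $\mathcal G$ is
$$D^+(x,\rho y)\big[|\psi(x)||\psi(y)|-\psi(x)\cdot\Gamma'(\rho)\psi(y)\big]\ge0.$$
We discard it outside $B\times B$. On $B_i\times B_i$ we use $D^+(x,\rho y)\ge c/\theta$.

All remaining terms are bounded, and on $B\times B$ they differ from their hot-spot values by $O(\theta)$. Hence

$$
\mathcal G\ge\frac c\theta\,\Xi+\sum_{ij}\big[m_im_j\,e\cdot L^{ij}_\Gamma e-\Phi_i\cdot L^{ij}_{\Gamma'}\Phi_j\big]-C\theta,
$$

where

$$
\Xi=\sum_i\sum_{\rho\in\mathcal M_i}\big[m_i^2-\Phi_i\cdot\Gamma'(\rho)\Phi_i\big],\qquad
L^{ij}_{\Gamma'}={\sum_\rho}'\,W(h_i-\rho h_j)\Gamma'(\rho)-8u\,\delta_{\Gamma's}.
$$

The prime omits the infinite terms.

Suppose first that $\Gamma'$ has no nonzero vector fixed by $\mathcal M_i$. This is the case for the two characters that are odd under $M$, and for $p$ when $N=\infty$. Then $\Xi\ge\sum_im_i^2$, so $\mathcal G>0$.

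Otherwise let $e_i$ be the fixed unit vector, with its sign chosen so that $a_i=e_i\cdot\Phi_i\ge0$. Since
$$m_i^2-\Phi_i\cdot\Gamma'(\rho)\Phi_i=(m_i^2-a_i^2)+(|\Phi_i|^2-a_i^2),$$
we have $\Xi\ge\sum_i|\Phi_i-m_ie_i|^2$. Replacing $\Phi_i$ by $m_ie_i$ thus costs at most $C\sqrt\Xi\le c\Xi/2\theta+C\theta$. We obtain

$$
\mathcal G\ge\frac c{2\theta}\,\Xi+\sum_{ij}m_im_j\big[e\cdot L^{ij}_\Gamma e-e_i\cdot L^{ij}_{\Gamma'}e_j\big]-C\theta. \tag{11}
$$

Up to the common term $W(0)$, the diagonal elements $e_i\cdot L^{ii}e_i$ are

$$
\ell_s=2N+4F-8u,\qquad \ell_d=2N-4F,\qquad \ell_p=-2N. \tag{12}
$$

For $\ell_p$ we used that every $\rho\notin G_0$ maps $e_i$ to a perpendicular vector. When $N=\infty$, only $\ell_d-\ell_s=8(u-F)$ is needed.

For one family, the largest of the numbers (12) is the one named in Theorem 1, and it exceeds the others by at least $c\min(1,|u-u^*|)$. So $\Gamma'\ne\Gamma$ gives $\mathcal G>0$. If $\Gamma'=\Gamma$, then $\mathcal G\le0$ forces $\Xi\le C\theta^2$, which proves the claim.

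For two families we also have
$$L^{12}_s=4(N_{12}+F_{12}-2u),\qquad L^{12}_d=4(N_{12}-F_{12}),\qquad |e_1\cdot L^{12}_pe_2|\le4F_{12}.$$
The last bound holds because $e_1\perp e_2$ and $G_0$ acts diagonally. Under the hypotheses of Theorem 2(a), $L^{12}_\Gamma$ exceeds the moduli of the other two. All brackets in Eq. (11) are then positive if $\Gamma'\ne\Gamma$.

If $\Gamma'=\Gamma$, we again get $\Xi\le C\theta^2$. If in addition $e_1=-e_2$, we get $m_1m_2\le C\theta$. For either relative sign, $|\Phi_1+\Phi_2|\ge1-C\theta$.

*Proof for Theorem 2(b).* Let $\chi$ be the $d_{x^2-y^2}$ character. Then

$$
\mathcal G=\sum_\rho\iint\chi(\rho)[D^+(x,\rho y)-u_0]\,\big[|\psi(x)||\psi(y)|-\chi(\rho)\,\psi(x)\cdot\Gamma'(\rho)\psi(y)\big].
$$

The last bracket lies between $0$ and $2|\psi(x)||\psi(y)|$. By hypothesis and compactness, the factor before it is at least $c$ on $B\times B$. That factor is at least $-C$ everywhere, since only terms with $\chi(\rho)=1$ can be singular.

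With $m=\int_B|\psi|$ and $\Phi=\int_B\psi$, the orthogonality relations give
$$\mathcal G\ge8c\,(m^2-\delta_{\Gamma'd}|\Phi|^2)-C\delta,$$
and the claim follows. $\square$

### D. Proof of Theorems 1 and 2

For Theorem 1 take $r=\eta=\sqrt\epsilon$, so that Lemma 2 gives $\theta\le C\sqrt\epsilon$. For Theorem 2 fix small $r,\eta$ and then take $\epsilon$ small. Lemmas 2 and 3 together give:

> **(S)** A pairing mode of type $\Gamma'$ with $\mathcal G\le0$ has $\Gamma'=\Gamma$ and $e\cdot\int_B\psi\ne0$.

*Step 1.* Minimize $\mathcal F$ over pairs $(\phi^{(1)},\phi^{(2)})$ of functions of type $\Gamma$. This doubling is the rank-deficiency device of semidefinite programming [11]. Rotations that mix the two copies leave $\mathcal F$ unchanged, so we may arrange that $e\cdot\int_B\phi^{(2)}=0$.

Replacing $\phi^{(2)}$ by $|\phi^{(2)}|e$ does not change $z$, so minimality gives $\mathcal G\le0$. If $\phi^{(2)}$ were nonzero, it would be a pairing mode that violates (S). Hence $\phi^{(2)}=0$.

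*Step 2.* Insert $\phi'=(\phi^{(1)},t\psi)$ in Eq. (7), with $\psi$ bounded and of type $\Gamma$. Since $z$ is bounded away from zero, $z'-z=O(t^2)$. Letting $t\to0$ shows that $\mathcal H\ge0$ in the sector $\Gamma$.

*Step 3.* Let $\psi$ be a pairing mode of any type $\Gamma'$. By Step 2,

$$
g\langle\psi,K_{\Gamma'}\psi\rangle\ge\langle\psi,\Lambda\psi\rangle\ge g\big\langle|\psi|e,K_\Gamma|\psi|e\big\rangle.
$$

So $\mathcal G\le0$ and (S) applies. Thus $\mathcal H$ is positive definite in every other sector. On the null space in the sector $\Gamma$, the linear functional $e\cdot\int_B\psi$ is injective, so this space has dimension at most one.

*Step 4.* The function $\phi^{(1)}$ is a physical state; for $\Gamma=p$ we read it as $\phi_x+i\phi_y$. By Eq. (7) it is a global minimizer. Every global minimizer has the same modulus and lies in the null space of $\mathcal H$. This settles the normal, $s$ and $d$ cases.

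For $p$, a minimizer is $a\phi_x+b\phi_y$ with $|a\phi_x+b\phi_y|^2=\phi_x^2+\phi_y^2$. At each frequency, $\Lambda\phi_x$ and $\Lambda\phi_y$ are analytic on the connected curve $\Sigma$. A nontrivial quadratic relation between them would factor and give a linear one, which symmetry forbids unless both vanish. Hence $|a|=1$ and $b=\pm ia$.

*Step 5.* Raising $u$ by $\delta u$ adds $g\,\delta u\,|\int\phi\,dx|^2$ to $\mathcal F$. This term is nonnegative and vanishes on $d$ and $p$ states. Once one of these channels is selected, it remains selected for every larger $u$. $\square$

## IV. $T_c$ AND LOW TEMPERATURES

We now show that superconductivity does occur in the range just treated, and that no mixed state appears on further cooling.

The normal state solves Eq. (6) with $\Lambda_N=\omega+gD^-1$. In the frequency sum for $D^-1$ at $\omega_n$, all but at most $2n+1$ of the positive terms cancel against negative ones. Hence

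$$
\Lambda_N\le\omega\Big[1+g\int d\nu(p)\,D(k-p,0)\Big]\le\omega(1+Cg/\kappa). \tag{13}
$$

Let $\mathcal H_N$ be the corresponding operator $\mathcal H$. Since $0\le1-z'\le|\phi'|^2$ and $D^-\ge0$, Eq. (7) gives

$$
\mathcal F[\phi']-\mathcal F[0]\le\int\Lambda_N|\phi'|^4+\langle\phi',\mathcal H_N\phi'\rangle. \tag{14}
$$

### A. The critical region

For a regular family and small $g$, use a trial function $f$ supported on the first Matsubara frequency, as suggested by Ref. [12]. On $O$ take $f=(1-|k-h|/g)_+\,e$, and extend it with symmetry $\Gamma$. By Eq. (13), $\langle f,\mathcal H_Nf\rangle/2\pi^2T^2$ is at most

$$
\int|f|^2d\nu+\frac g2\iint D(k-p,0)|f(k)-f(p)|^2-g\iint[D(k-p,2\pi T)-2u]\,f(k)\cdot f(p).
$$

Let $s,s'$ be arc lengths measured from the two ends of a hot chord. Then $D\le C/(s^2+s'^2)$ and $|f(k)-f(p)|\le C\min(1,|s-s'|/g)$, and the difference vanishes unless $\min(|s|,|s'|)\le Cg$. So the first two terms are $O(g)$, uniformly in $\kappa$. The last term is at most
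$$Cg-cg\ln\frac{g^2}{\kappa^2+\Pi(2\pi T)}.$$

The normal state is therefore unstable whenever $\kappa^2+\Pi(2\pi T)\le cg^2$. For Landau damping and $\kappa\ll g$, this gives $T_c\ge cg^2/\gamma$, as long as this scale is below the cutoff. This is the scaling found in Ref. [4], where $\gamma\propto g$. At such temperatures $\epsilon\lesssim g\ln(\gamma\omega_c/g^2)$, so Theorem 1 applies however close the system is to the critical point.

### B. All temperatures

Let $g,\kappa\le1$, and let $\Omega_*$ be the largest frequency not exceeding $\omega_c$ with $\Pi(2\Omega_*)\le\kappa^2$. Put

$$
T_*=\Omega_*e^{-C_1(1+\kappa/g)},\qquad T_1=g\kappa T_*,\qquad \epsilon_1=g\ln(\omega_c/T_1).
$$

**Theorem 3.** *Fix $u$ as in Theorem 2, or fix $u\ne u^*$ in Theorem 1. There is a constant $C_1$ such that, for sufficiently small $\epsilon_1$, the predicted channel is selected at every $T>0$. The equilibrium state is superconducting for all $T\le T_*$.*

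If $\Pi(\omega_c)$ is bounded, the hypothesis only requires $\kappa+g\ln(1/g\kappa)\ll1$.

*Proof.* Small $\epsilon_1$ implies that $g$ and $\kappa$ are small. By Step 5 we may restrict $u$ as in Sec. III C.

For $T\le T_*$, try $\phi'=T_*f(k)e/\omega$ on the frequencies $T_*\le\omega\le\Omega_*$. Here $f$ is the indicator, on $O$, of the $\kappa$-neighborhoods of the images of the two ends of one hot chord. Summing over these frequencies, put
$$L=2\pi T\sum\omega^{-1}\ge C_1(1+\kappa/g)-C.$$
Across the chord $D^+\ge c/\kappa^2$, and all other terms of $e\cdot K_\Gamma e$ are bounded below. For large $C_1$, Eqs. (13) and (14) give

$$
\mathcal F[\phi']-\mathcal F[0]\le T_*^2L\,[C(\kappa+g)-cgL]\le-gT_*^2.
$$

This proves the last assertion. Also $\mathcal F[\phi]-\mathcal F[0]\ge-g\kappa^{-2}\|\phi\|^2$ for every $\phi$. So the minimizer of Step 1 has $\|\phi\|\ge\kappa T_*=T_1/g$. Its larger copy, which we call $\varphi$, has $\|\varphi\|\ge T_1/2g$.

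For $T\ge T_1$ we have $\epsilon\le C\epsilon_1$, and Theorems 1 and 2 apply. For $T<T_1$ we need only re-establish concentration, since Steps 1–5 use nothing else.

*Frequencies above $T_1$.* Cold momenta with $\omega>T_1$ are estimated as in Lemma 2, with $\epsilon_1$ in place of $\epsilon$. Frequencies with $\Pi(\omega_n)>\eta\ge\kappa^2$ exceed $\Omega_*$. In Eq. (10), transfers $\Omega_{nm}\le T_1$ then contribute at most $CgT_1/\kappa\Omega_*\le Cg^2$ to the relative weight, and the other transfers at most $C\epsilon_1\eta^{-1/2}$. The only region left is
$$R=\{\mathrm{dist}(k,H)>r,\ \omega\le T_1\}.$$

*Concentration of $\varphi$.* Since $|\varphi|\le1$, we have $\int_R|\varphi|\le2T_1\le4g\|\varphi\|$. Thus $\varphi$ concentrates on $B$ as $\epsilon_1\to0$, for every fixed $r$ and $\eta$. By minimality it has $\mathcal G\le0$. Apply Lemma 3 with arbitrarily small $\theta$. It shows that, on $O$, $\varphi$ equals $\pm|\varphi|e\,1_B$ with one overall sign, up to $o(\|\varphi\|)$ in $L^1$.

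*A lower bound on $\Lambda$.* Fix small $r,\eta$. For $\omega\le T_1$ put
$$f_\omega(k)=e\cdot(K_\Gamma\varphi)(k,\omega)/\|\varphi\|.$$
On each of the finitely many cold arcs of $O$, this function extends holomorphically to a fixed neighborhood, where it is bounded by a constant $C_r$.

Because $\Sigma$ is connected, each such arc has an end at distance $r$ from $H$. The proof of Lemma 3 shows that $e\cdot K_\Gamma e\ge c$ on $B\times B$. Hence $|f_\omega|\ge c$ at that end.

We now use a standard consequence of Cartan's estimate [13]. Let $f$ be holomorphic and bounded by $C$ in a connected neighborhood of a compact interval, with $|f|\ge c$ at some point of the interval. Then the subset of the interval where $|f|<t$ has length at most $C't^{a'}$. The constants $C',a'>0$ depend only on $C/c$, $c$, the interval and the neighborhood.

It follows that $\int|f_\omega|^{-a}d\nu\le C_r$ on the cold arcs, for some $a\in(0,1)$. Equation (6) and $|\varphi|\le1$ give $\Lambda\ge\max(\omega,\,cT_1|f_\omega|)$. Therefore

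$$
\int_R\frac{dx}{\Lambda}\le C_r\,2\pi T\sum_{\omega\le T_1}\omega^{a-1}T_1^{-a}\le C_r.
$$

By Eq. (8), every pairing mode now satisfies $\int_R|\psi|\le C_rg\|\psi\|$. This restores (S), and Steps 1–5 finish the proof. $\square$

## V. CONCLUSION

Near a CDW instability, the singular part of the interaction fixes the size of the gap at the hot spots and locks the phases of partner spots. The remaining phases are decided by the regular couplings in Eq. (12). We have shown that this picture is asymptotically exact for the full nonlinear problem.

For one family of hot spots, the $d$ wave requires $N>F$ and $U>VF$. Retardation does not move this threshold at leading order, which supports the expectation of Ref. [2] that dynamical screening would not restore the $s$ wave. A large repulsion alone is not sufficient, since for $N<F$ it produces a chiral triplet state.

These are statements about Eliashberg theory on the Fermi line, with a given propagator and no vertex corrections. The value of $F$ depends on the form of Eq. (1) away from its peaks. We have not evaluated $\epsilon_0$, so we do not claim that the coupling $V=0.3$ eV of Ref. [2] lies within the asymptotic range. Phase separation ($Q=0$), where the whole Fermi line is hot, is not covered.

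## APPENDIX

Put $X=\cos k_x$ and $Y=\cos k_y$. For an axial CDW, Jensen's inequality gives

$$
W(q)\ge[4-(1+\cos Q)(\cos q_x+\cos q_y)]^{-1}. \tag{A1}
$$

**The $t$–$t'$ band.** Let $\xi=-2t(X+Y)+4t'XY-\mu$ with $|t'|<t/2$. This is strictly monotone in $X$, so every horizontal chord joins mirror images, at $k_x=\pm Q/2$ or at $k_x=\pi\pm Q/2$. Unless a hot spot lies on a mirror line, $H$ consists of at most two regular families. For an open Fermi line with $Q<q_F^*\le\pi$, only $h=(\pi-Q/2,b)$ occurs, and $b>Q/2$.

If also $b\le\pi/4$, Eq. (A1) gives $N>1/4$. Moreover
$$\cos(b+Q/2)\ge0,\qquad\cos(b-Q/2)\ge2^{-1/2},\qquad\cos(b-3Q/2)\ge0.$$
These bound the three values of $W$ entering $F$ by $0.343$, $0.235$ (counted twice) and $0.185$. Hence $F<1/4$.

For an example with two families, take $t'=0.15t$, $\mu=-0.55t$ and $Q=\pi/2$. Then $h_1\simeq(3\pi/4,0.626)$ and $h_2\simeq(2.151,\pi/4)$. Substitution gives
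$$F_{11}\simeq0.22,\qquad F_{12}\simeq0.24,\qquad F_{22}\simeq0.26,\qquad N_1,N_2,N_{12}>0.8.$$
Theorem 2(a) selects $s$ for $u\le0.21$ and $d_{x^2-y^2}$ for $u\ge0.27$.

**The Bi2212 band.** In eV, the dispersion of Ref. [2] is $\xi=a_2X^2+a_1X+a_0$, with

$$
\begin{aligned}
a_2&=-0.1539-0.1117Y+0.204Y^2,\\
a_1&=-0.2417+0.1636Y-0.1117Y^2,\\
a_0&=0.2334-0.2417Y-0.1539Y^2.
\end{aligned}
$$

Its Fermi line is a single regular curve. For $Q=0.9$, consider a horizontal chord with ends $k_x=\bar k\pm0.45$.

If both ends have the same $X$, then $X=\pm\cos0.45$. The upper sign gives no real $Y$, and the lower sign gives $Y\simeq0.849$.

Otherwise $\xi$ has two roots $X$ in $[-1,1]$. Both $a_1$ and $2a_2+a_1$ are negative for $|Y|\le1$, so this requires $a_2<0$. By concavity,
$$\xi|_{X=-1}=0.3212-0.517Y+0.1618Y^2\le0,$$
so $Y>0.844$. In this range the mean of the two roots satisfies
$$\cos\bar k\,\cos0.45=-a_1/2a_2\le-0.89,$$
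so $|\bar k-\pi|<0.16$.

Every hot spot therefore lies within $0.61$, in each coordinate, of $(\pi,0)$ or $(0,\pi)$. For two spots at the same antinode, Eq. (A1) gives $W>1/4$. For two spots at different antinodes,

$$
W\le\frac14\Big[\frac1{2+\cos1.22+\cos2.12}+\frac1{2+\cos1.22+\cos0.9}\Big]<0.23.
$$

Theorems 2(b) and 3 thus give pure $d_{x^2-y^2}$ order for $U\ge0.23V$. This is consistent with the numerical values $U^*<V/3$ reported in Ref. [2].
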